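\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[]{From one residue theorem to the PDEs quantizing hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eynard and Garcia-Failde showed that the wave function which topological recursion attaches to a curve $y^2=R(x)$ and a divisor of degree zero solves a system of second order PDEs. We give a short proof of their theorem, for the same curves and the same divisors. The quadratic loop equations are summed into a single rational function of $x$, and each PDE is the statement that the residues of one $1$-form on the sphere add up to zero.
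\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Topological recursion \cite{EO07} associates to a spectral curve a family of multi-differentials $\omega_{g,n}$. Their integrals assemble into a wave function $\psi$, which is expected to be annihilated by a quantization of the equation of the curve. For curves $y^2=R(x)$ of any genus, the main theorem of Eynard and Garcia-Failde \cite[Section~4]{EGF} makes this precise through a system of PDEs in the points of a divisor and in the moduli of the curve. The purpose of this note is to prove that theorem in a simpler way.

\subsection{Wave functions and residues}
Let $D=\sum_i\alpha_i[p_i]$ be the divisor, and $x_i=x(p_i)$. We integrate all the quadratic loop equations over $D$ and add them up, without first removing any of their poles. The result is a series $Q(x)$ in $\hbar$ whose coefficients are rational functions, regular at the branch points. The $k$-th PDE is the residue theorem for
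$$
\Omega=\frac{Q(x)-\hbar^{-2}R(x)}{x_k-x}\,\dd x .
$$
The pole at $x_k$ gives the second derivative of $\psi$, and the poles at the other $x_i$ give first derivatives. The poles of $R$, together with infinity, give the derivatives in the moduli.

\subsection{Context and outline}

\subsubsection{Comparison to the literature}
Quantum curves were derived from loop equations for a large class of genus zero curves in \cite{BE17}. A derivative in a deformation parameter enters in \cite{IS16,Iwaki}, for the curves of Painlev\'e~I. General curves of degree two were treated in \cite{EGF} and independently, for a divisor supported on one fibre of $x$, in \cite{MO}.

The proof in \cite{EGF} first corrects each quadratic loop equation so as to cancel its poles at coinciding points, and determines what remains by a Cauchy formula. It then integrates each corrected equation, computes the cases $(g,n)=(0,0),(0,1),(0,2),(1,0)$ separately, and cancels terms between different topologies. The later work \cite{EGMO} covers curves of any degree, by means of corrected differentials and a first order system for auxiliary wave functions. The proof below needs no corrected differentials and no auxiliary wave functions, and it treats all the loop equations at once. The poles at coinciding points are kept, because their residues are exactly the derivatives we want.

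The idea of reading a differential equation from the poles of a rational function is that of Belavin, Polyakov and Zamolodchikov \cite{BPZ}: our $Q$ plays the role of their stress tensor. The relation of conformal Ward identities to loop equations and quantum curves is well known, see \cite{KO,ACDKV,CER,MS}, and the residue theorem is used in \cite{GZ} to derive Virasoro constraints from topological recursion. What we add is a direct implementation of this idea on the series defining $\psi$. It requires neither conformal field theory nor a matrix model.

We rely on the basic properties of the $\omega_{g,n}$ and of the prime form, recalled below. The variational formula of \cite{EO07} serves only to write one operator in terms of derivatives in the moduli, as it does in \cite{EGF}. No result of \cite{EGF} is assumed. We do not revisit the applications to isomonodromic systems given there.

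\subsubsection{Outline}
Section~\ref{sec:curves} fixes the setting. Section~\ref{sec:loop} contains the standard material on loop equations and deformations, with short proofs. In Section~\ref{sec:pde} we state and prove the theorem, and specialize it to some familiar curves.

\section{Spectral curves of degree two}\label{sec:curves}

\subsection{Poles and times}
Let $\Sigma$ be the compact Riemann surface of $y^2=R(x)$, where $R\in\mathbb{C}(x)$ is not a square, and let $z\mapsto\bar z$ be the involution $(x,y)\mapsto(x,-y)$. We call the zeros of $\dd x$ \emph{ramification points}, and their images by $x$ \emph{branch points}. As in \cite{EGF}, we assume that no ramification point is a zero of $\dd y$ or a pole of $y$. Thus $\dd x$ and $y$ both have a simple zero at each ramification point.

Let $\Lambda$ be the set of finite poles of $R$, and put $\cP\coloneqq x^{-1}(\Lambda\cup\{\infty\})$. Near $\zeta\in\cP$ we use the coordinate $\xi=x-\lambda$ if $x(\zeta)=\lambda\in\Lambda$. If $x(\zeta)=\infty$ we use $\xi=x^{1/d}$, where $d=\mathrm{ord}_\zeta\,x\in\{-1,-2\}$. The \emph{times} are defined by
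\begin{equation}\label{times}
y\,\dd x=\sum_{j\geq0}t_{\zeta,j}\,\xi^{-j-1}\dd\xi+\text{holomorphic at }\zeta .
\end{equation}
Since $y\,\dd x$ is odd, $t_{\bar\zeta,j}=-t_{\zeta,j}$ if $\bar\zeta\neq\zeta$, while only odd $j$ occur if $\bar\zeta=\zeta$.

\subsection{Topological recursion}
Fix a symplectic basis $(\mathcal{A}_i,\mathcal{B}_i)$ of $H_1(\Sigma,\mathbb{Z})$. Let $B$ be the symmetric bi-differential with vanishing $\mathcal{A}$-periods whose only pole is $\dd z\,\dd z'/(z-z')^2$ on the diagonal. Put $\omega_{0,1}=y\,\dd x$ and $\omega_{0,2}=B$. For $I=\{z_1,\dots,z_n\}$ write
$$
\cQ_{g,n}(z;I)\coloneqq\omega_{g-1,n+2}(z,\bar z,I)+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}\omega_{g_1,|I_1|+1}(z,I_1)\,\omega_{g_2,|I_2|+1}(\bar z,I_2),
$$
with $\omega_{-1,n}=0$, and let $\cQ'_{g,n}$ be the same expression without the terms containing $\omega_{0,1}$. For $2g-2+n\geq0$, the recursion is the following sum over ramification points:
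\begin{equation}\label{TR}
\omega_{g,n+1}(z_0,I)\coloneqq\sum_a\Res_{z\to a}\frac{\int_{\bar z}^{z}B(z_0,\cdot)}{4\,y(z)\,\dd x(z)}\,\cQ'_{g,n}(z;I).
\end{equation}
The forms so defined are symmetric, and their only poles are at the ramification points and have no residue \cite{EO07}. We denote by $F_g=\omega_{g,0}$ the free energies of \cite{EO07}, with the sign convention of Theorem~\ref{thm:var} below.

Let $E$ be the prime form and $e(z,z')\coloneqq E(z,z')\sqrt{\dd x(z)\,\dd x(z')}$. This is an antisymmetric multivalued function. Away from the zeros and poles of $\dd x$, it is holomorphic and vanishes only at $z=z'$, to first order. With $x=x(z)$ and $x'=x(z')$, it satisfies \cite[Chapter~II]{Fay}
\begin{equation}\label{prime}
\dd_z\dd_{z'}\log e=B,\qquad e(z,z')=\pm(x-x')\big(1+O((x-x')^2)\big)\quad\text{as }z'\to z .
\end{equation}

\section{Loop equations and time deformations}\label{sec:loop}

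\subsection{Loop equations}
The following statement is classical, see \cite{EO07,BEO}. We include the proof for completeness.

\begin{proposition}\label{prop:loop}
For all $g,n\geq0$,
\begin{equation}\label{linear}
\omega_{g,n+1}(z,I)+\omega_{g,n+1}(\bar z,I)=\delta_{g,0}\delta_{n,1}\,\frac{\dd x(z)\,\dd x(z_1)}{(x(z)-x(z_1))^2},
\end{equation}
and $\cQ_{g,n}(z;I)/\dd x(z)^2$ is a rational function of $x(z)$, regular at the branch points.
\end{proposition}

\begin{proof}
The form $B(z,z_1)+B(\bar z,z_1)$ descends to the sphere, where it is determined by its unique pole. This gives \eqref{linear} for $B$. Hence the kernel in \eqref{TR} is odd in $z_0$, which gives \eqref{linear} in general.

By symmetry, $\cQ_{g,n}$ and $\cQ'_{g,n}$ are invariant under $z\mapsto\bar z$, whence the rationality. If $2g-2+n\geq0$, the form $\eta=\cQ'_{g,n}/(2y\,\dd x)$ is odd, so it has no residue at a ramification point, and \eqref{TR} becomes $\omega_{g,n+1}(z_0,I)=\sum_a\Res_{z\to a}\eta(z)\int_a^zB(z_0,\cdot)$. By Cauchy's formula, $\eta-\omega_{g,n+1}$ is then holomorphic at each $a$. So is $\cQ_{g,n}/\dd x^2=2y\,(\eta-\omega_{g,n+1})/\dd x$, because $y$ vanishes there. Regularity is clear for $\cQ_{0,0}/\dd x^2=-R$ and for $\cQ_{0,1}/\dd x^2=y\,(B(\bar z,z_1)-B(z,z_1))/\dd x$.
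\end{proof}

\subsection{The deformation operator}
For $\zeta\in\cP$ and $m\geq1$, put
$$
\partial_{\zeta,m}\,\omega_{g,n}(I)\coloneqq\frac1m\Res_{z\to\zeta}\xi(z)^{-m}\,\omega_{g,n+1}(z,I).
$$
The operator of \cite{EGF} is the finite sum
\begin{equation}\label{L}
\begin{aligned}
L(X)\coloneqq{}&\sum_{x(\zeta)=\infty}\ \sum_{j\geq0}t_{\zeta,j}\sum_{0\leq\ell\leq\frac{1-j}{d}-2}X^\ell\Big(-\frac jd-\ell-2\Big)\,\partial_{\zeta,\,j+d(\ell+2)}\\
&+\sum_{x(\zeta)=\lambda\in\Lambda}\ \sum_{j\geq0}t_{\zeta,j}\sum_{\ell=0}^{j}\frac{j+1-\ell}{(X-\lambda)^{\ell+1}}\,\partial_{\zeta,\,j+1-\ell}.
\end{aligned}
\end{equation}
It has a more compact expression: for $(g,n)\neq(0,0)$,
\begin{equation}\label{Lres}
L(X).\omega_{g,n}(I)=\sum_{\zeta\in\cP}\Res_{z\to\zeta}\frac{y(z)}{X-x(z)}\,\omega_{g,n+1}(z,I).
\end{equation}
Indeed, $\omega_{g,n+1}$ is holomorphic at $\zeta$, so only the polar part of $y/(X-x)$ matters. By \eqref{times} and the geometric series, this function equals, up to holomorphic terms,
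$$
-\frac1d\sum_{j,\ell\geq0}t_{\zeta,j}X^\ell\,\xi^{-(j+d(\ell+2))}\quad\text{over }\infty,
\qquad
\sum_{j,\ell\geq0}\frac{t_{\zeta,j}\,\xi^{-(j+1-\ell)}}{(X-\lambda)^{\ell+1}}\quad\text{over }\lambda .
$$
Replacing each $\xi^{-m}$ with $m\geq1$ by $m\,\partial_{\zeta,m}$ gives \eqref{L}.

\subsection{Variational formulas}
In families, $L(X)$ is a differential operator. To see this we use the following result.

\begin{theorem}[{\cite[Theorem~5.1]{EO07}, in the conventions of \cite{GIS}}]\label{thm:var}
Let $\delta$ be the derivative at fixed $x$ along a holomorphic family of spectral curves, with $B$ normalized on the $\mathcal{A}$-cycles. Let $\nabla$ be a finite linear combination of the $\partial_{\zeta,m}$. If $\delta\omega_{0,1}=\nabla\omega_{0,1}$, then $\delta\omega_{g,n}=\nabla\omega_{g,n}$ for all $(g,n)\neq(0,0)$.
\end{theorem}

Choose one point $\zeta$ over each $\lambda\in\Lambda\cup\{\infty\}$ and write $t_{\lambda,j}$ for its times. As in \cite{EGF}, we consider families parametrized by these times, the finite poles $\lambda$ and the $\mathcal{A}$-periods of $y\,\dd x$. The argument for the next statement is the one used there.

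\begin{proposition}\label{prop:L}
On the $\omega_{g,n}$ with $(g,n)\neq(0,0)$, and with derivatives taken at fixed $x$,
\begin{equation}\label{Ldiff}
\begin{aligned}
L(X)={}&\sum_{j\geq0}t_{\infty,j}\sum_{0\leq\ell\leq\frac{1-j}{d}-2}X^\ell\Big(-\frac jd-\ell-2\Big)\frac{\partial}{\partial t_{\infty,\,j+d(\ell+2)}}\\
&+\sum_{\lambda\in\Lambda}\bigg(\frac{1}{X-\lambda}\frac{\partial}{\partial\lambda}+\sum_{1\leq\ell\leq j}t_{\lambda,j}\,\frac{j+1-\ell}{(X-\lambda)^{\ell+1}}\frac{\partial}{\partial t_{\lambda,\,j+1-\ell}}\bigg).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Let $\delta$ be one of the derivatives in \eqref{Ldiff}. The form $\delta y\,\dd x$ has vanishing $\mathcal{A}$-periods. It is holomorphic outside $\cP$, since $\delta y$ has at most simple poles at the ramification points. It is therefore determined by its polar parts, which we obtain by differentiating \eqref{times}. On the other hand, $\partial_{\zeta,m}\omega_{0,1}$ has vanishing $\mathcal{A}$-periods and the single polar part $\xi^{-m-1}\dd\xi$ at $\zeta$. Comparing, we get on $\omega_{0,1}$
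$$
\frac{\partial}{\partial t_{\lambda,m}}=
\begin{cases}\partial_{\zeta,m}-\partial_{\bar\zeta,m}&\text{if }\bar\zeta\neq\zeta,\\ \partial_{\zeta,m}&\text{if }\bar\zeta=\zeta,\end{cases}
\qquad
\frac{\partial}{\partial\lambda}=\sum_{x(\zeta')=\lambda}\ \sum_{j\geq0}(j+1)\,t_{\zeta',j}\,\partial_{\zeta',j+1}.
$$
Theorem~\ref{thm:var} extends these identities to the other $\omega_{g,n}$. The first one, with $t_{\bar\zeta,j}=-t_{\zeta,j}$ when $\bar\zeta\neq\zeta$, accounts for all terms of \eqref{L} except those with $\ell=0$ over $\Lambda$. The second one accounts for these.
\end{proof}

\section{PDEs for the wave function}\label{sec:pde}

Let $D=\sum_{i=1}^r\alpha_i[p_i]$ with $\alpha_i\in\mathbb{C}$ and $\sum_i\alpha_i=0$. The points are generic: the $x_i=x(p_i)$ are distinct, and no $p_i$ is a ramification point or lies in $\cP$. Choose paths from a base point $o$ to the $p_i$ avoiding $\cP$ and the ramification points. We write $\int_D=\sum_i\alpha_i\int_o^{p_i}$, and $\int_{D^n}$ for this integral applied to $n$ variables. Branches of $e$ are fixed by continuation along the paths. Put
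$$
F_{g,n}\coloneqq\int_{D^n}\omega_{g,n}\quad\text{for }(g,n)\neq(0,2),\qquad
F_{0,2}\coloneqq2\sum_{i<j}\alpha_i\alpha_j\log e(p_i,p_j),
$$
$$
S\coloneqq\sum_{g\geq0,\,n\geq1}\frac{\hbar^{2g-2+n}}{n!}F_{g,n},\qquad
\psi\coloneqq\exp S,\qquad
F\coloneqq\sum_{g\geq1}\hbar^{2g-2}F_g .
$$
The operator $L(X)$ acts as a derivation, with $L(X).F_{g,n}\coloneqq\int_{D^n}L(X).\omega_{g,n}$ for all $(g,n)$. In a family, this is the action of the differential operator \eqref{Ldiff} at fixed $x_1,\dots,x_r$. This follows from Proposition~\ref{prop:L} and, for $F_{0,2}$, from the next lemma.

\begin{lemma}
For any derivative $\delta$ along the family at fixed $x$, we have $\delta F_{0,2}=\int_{D^2}\delta B$.
\end{lemma}

\begin{proof}
The function $h=\delta\log e$ is symmetric. It is holomorphic along the paths, because the zeros of $e$ lie on $x=x'$ and do not move. By \eqref{prime}, it vanishes on the diagonal and $\dd_z\dd_{z'}h=\delta B$. Hence $\int_{D^2}\delta B=\sum_{i,j}\alpha_i\alpha_jh(p_i,p_j)=\delta F_{0,2}$.
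\end{proof}

We write $\partial_i=\partial/\partial x_i$. Equations for $\psi$ are understood, after division by $\psi$, as identities of formal Laurent series in $\hbar$.

\begin{theorem}[Eynard--Garcia-Failde]\label{thm:main}
For every $k$ such that $\alpha_k^2=1$,
\begin{equation}\label{PDE}
\hbar^2\Bigg(\partial_k^2-\sum_{i\neq k}\frac{\partial_i+\frac{\alpha_i}{\alpha_k}\partial_k}{x_k-x_i}-L(x_k)-L(x_k).F+\sum_{\substack{i\neq j\\ i,j\neq k}}\frac{\alpha_i\alpha_j}{(x_k-x_i)(x_i-x_j)}\Bigg)\psi=R(x_k)\,\psi .
\end{equation}
\end{theorem}

\begin{proof}
Consider the two series
$$
W(z)\coloneqq\sum_{g,n\geq0}\frac{\hbar^{2g-1+n}}{n!}\int_{D^n}\frac{\omega_{g,n+1}(z,\cdot)}{\dd x(z)},\qquad
U(z)\coloneqq\sum_{g,n\geq0}\frac{\hbar^{2g+n}}{n!}\int_{D^n}\frac{\omega_{g,n+2}(z,\bar z,\cdot)}{\dd x(z)^2}.
$$
Their coefficients are meromorphic functions on $\Sigma$. Outside $\cP$ and the ramification points, the only poles are those of $\int_DB(z,\cdot)=\dd_z\sum_j\alpha_j\log e(z,p_j)$, at the points $p_j$. Integrating Proposition~\ref{prop:loop} over $D$ and summing, we find that
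$$
W(z)+W(\bar z)=s(x)\coloneqq\sum_i\frac{\alpha_i}{x-x_i},
$$
and that
$$
Q(x)\coloneqq-W(z)W(\bar z)-U(z)=-\sum_{g,n\geq0}\frac{\hbar^{2g-2+n}}{n!}\int_{D^n}\frac{\cQ_{g,n}(z;\cdot)}{\dd x(z)^2}
$$
has coefficients rational in $x=x(z)$ and regular at the branch points. Therefore
$$
\Omega\coloneqq\frac{Q(x)-\hbar^{-2}R(x)}{x_k-x}\,\dd x
$$
has poles only at $x_1,\dots,x_r$ and in $\Lambda\cup\{\infty\}$. We compute its residues.

\smallskip
$\bullet$ \emph{At $x_i$, for $i\neq k$.} The function $V(z)\coloneqq-W(\bar z)=W(z)-s(x)$ is holomorphic at every $p_i$, as is $U$, and
\begin{equation}\label{QV}
Q=sV+V^2-U .
\end{equation}
So, for every $i$, $Q$ has at most a simple pole at $x_i$, with residue $\rho_i\coloneqq\alpha_iV(p_i)$. Differentiating the integrals in $S$ with respect to the endpoint $p_i$ gives the terms of $\alpha_iW(p_i)$. The only difference is that $F_{0,2}$ lacks the term $j=i$ of $\sum_j\alpha_j\log e(z,p_j)$, whose $x$-derivative is $\alpha_i/(x-x_i)+O(x-x_i)$ by \eqref{prime}. Thus
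\begin{equation}\label{dS}
\partial_iS=\alpha_i\lim_{z\to p_i}\Big(W(z)-\frac{\alpha_i}{x-x_i}\Big)=\rho_i+c_i,\qquad c_i\coloneqq\sum_{j\neq i}\frac{\alpha_i\alpha_j}{x_i-x_j},
\end{equation}
that is, $\rho_i\psi=(\partial_i-c_i)\psi$. For $i\neq k$ we conclude that
$$
\Res_{x_i}\Omega=\frac{\psi^{-1}(\partial_i-c_i)\psi}{x_k-x_i}.
$$

$\bullet$ \emph{At $x_k$.} The quantity $\rho_k=-\alpha_kW(\bar p_k)$ depends on $x_k$ through the argument of $W$ and through $D$. Moving the endpoint $p_k$ of $D$ at fixed $z$ changes $W(z)$ at a rate which, at $z=\bar p_k$, equals $\alpha_kU(p_k)$. With $V'=\dd V/\dd x$ and $\alpha_k^2=1$, we get
$$
\partial_k\rho_k=\alpha_kV'(p_k)-U(p_k),\qquad s(x)=\frac{\alpha_k}{x-x_k}+\alpha_kc_k+O(x-x_k).
$$
By \eqref{QV} and \eqref{dS}, the constant term of $Q$ at $x_k$ is then
$$
\big(\alpha_kV'-U+\alpha_kc_kV+V^2\big)(p_k)=\partial_k\rho_k+(c_k+\rho_k)\rho_k=\psi^{-1}\partial_k(\rho_k\psi).
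$$
Hence
$$
\Res_{x_k}\Omega=\hbar^{-2}R(x_k)-\psi^{-1}\partial_k(\partial_k-c_k)\psi .
$$

$\bullet$ \emph{At $\Lambda\cup\{\infty\}$.} Write $W=\hbar^{-1}y+W_+$, so that $W_+\dd x$ is holomorphic at the points of $\cP$. Then
$$
Q-\hbar^{-2}R=\hbar^{-1}\big(y(z)W_+(z)+y(\bar z)W_+(\bar z)\big)-\big(W_+(z)W_+(\bar z)+U(z)\big).
$$
The second bracket is regular over $\Lambda$, where $x$ is unramified. It vanishes over $\infty$, where $\dd x$ has a pole of order at least $2$ and $B(z,\bar z)$ has at most a double pole. So it contributes no residue to $\Omega$ at these points. The first bracket is the trace of $yW_+$ over the two sheets, and the residue of a trace is the sum of the residues in the fibre. By \eqref{Lres},
$$
\sum_{\lambda\in\Lambda\cup\{\infty\}}\Res_{\lambda}\Omega=\hbar^{-1}\sum_{\zeta\in\cP}\Res_{\zeta}\frac{y\,W_+\,\dd x}{x_k-x}=L(x_k).(S+F).
$$

\smallskip
The residues of $\Omega$ add up to zero, which says that
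\begin{equation}\label{compact}
\bigg(\partial_k(\partial_k-c_k)-\sum_{i\neq k}\frac{\partial_i-c_i}{x_k-x_i}-L(x_k)-L(x_k).F\bigg)\psi=\hbar^{-2}R(x_k)\,\psi .
\end{equation}
Finally, since $\alpha_k=1/\alpha_k$,
$$
\partial_k(\partial_k-c_k)=\partial_k^2-\sum_{i\neq k}\frac{\alpha_i/\alpha_k}{x_k-x_i}\,\partial_k+\sum_{i\neq k}\frac{\alpha_i\alpha_k}{(x_k-x_i)^2}.
$$
The last sum cancels the terms $j=k$ of $\sum_{i\neq k}c_i/(x_k-x_i)$, and \eqref{compact} becomes \eqref{PDE}.
\end{proof}

\begin{remark}
Put $\hat\psi\coloneqq\exp(F)\,\psi\prod_{i<j}(x_i-x_j)^{-\alpha_i\alpha_j}$. Then \eqref{compact} reads
$$
\hbar^2\bigg(\partial_k^2+\sum_{i\neq k}\frac{\alpha_i\alpha_k\,\partial_k-\partial_i}{x_k-x_i}-L(x_k)\bigg)\hat\psi=R(x_k)\,\hat\psi ,
$$
with no term of order zero on the left.
\end{remark}

\subsection{PDE for the Airy and Painlev\'e I curves}
For $y^2=x$, the sum \eqref{L} is empty and $L=0$. For $y^2=x^3+tx+V_0$ we have $d=-2$, $t_{\infty,5}=-2$ and $t_{\infty,1}=-t$, so \eqref{Ldiff} gives $L=\partial/\partial t$. For $D=[z]-[z']$, the function $\hat\psi=(x-x')\exp(F)\,\psi$ then satisfies
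$$
\hbar^2\bigg(\partial_x^2-\frac{\partial_x+\partial_{x'}}{x-x'}-\partial_t\bigg)\hat\psi=(x^3+tx+V_0)\,\hat\psi .
$$

\subsection{PDE for Fuchsian curves}
If all the poles of $y\,\dd x$ are simple, only the times $t_{\zeta,0}$ are non-zero, and
$$
L(X)=\sum_{\lambda\in\Lambda}\frac{1}{X-\lambda}\,\frac{\partial}{\partial\lambda}.
$$
The poles of $R$ then enter through first derivatives, as the other points of the divisor do. This is the familiar shape of the second order equation of \cite{BPZ}.

\begin{thebibliography}{99}

\bibitem{ACDKV} M.~Aganagic, M.~C.~N.~Cheng, R.~Dijkgraaf, D.~Krefl and C.~Vafa, \emph{Quantum geometry of refined topological strings}, JHEP 11 (2012), 019. arXiv:1105.0630.

\bibitem{BPZ} A.~A.~Belavin, A.~M.~Polyakov and A.~B.~Zamolodchikov, \emph{Infinite conformal symmetry in two-dimensional quantum field theory}, Nuclear Phys. B 241 (1984), 333--380.

\bibitem{BEO} G.~Borot, B.~Eynard and N.~Orantin, \emph{Abstract loop equations, topological recursion and new applications}, Commun. Number Theory Phys. 9 (2015), 51--187.

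\bibitem{BE17} V.~Bouchard and B.~Eynard, \emph{Reconstructing WKB from topological recursion}, J. \'Ec. polytech. Math. 4 (2017), 845--908.

\bibitem{CER} L.~Chekhov, B.~Eynard and S.~Ribault, \emph{Seiberg--Witten equations and non-commutative spectral curves in Liouville theory}, J. Math. Phys. 54 (2013). arXiv:1209.3984.

\bibitem{GIS} B.~Eynard, \emph{The geometry of integrable systems. Tau functions and homology of spectral curves. Perturbative definition}, arXiv:1706.04938.

\bibitem{EGF} B.~Eynard and E.~Garcia-Failde, \emph{From topological recursion to wave functions and PDEs quantizing hyperelliptic curves}, Forum Math. Sigma 11 (2023). arXiv:1911.07795.

\bibitem{EGMO} B.~Eynard, E.~Garcia-Failde, O.~Marchal and N.~Orantin, \emph{Quantization of classical spectral curves via topological recursion}, Comm. Math. Phys. 405 (2024). arXiv:2106.04339.

\bibitem{EO07} B.~Eynard and N.~Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. 1 (2007), 347--452.

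\bibitem{Fay} J.~D.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Mathematics 352, Springer, 1973.

\bibitem{GZ} S.~Guo and Q.~Zhang, \emph{Virasoro constraints for topological recursion}, arXiv:2507.20151.

\bibitem{Iwaki} K.~Iwaki, \emph{2-parameter $\tau$-function for the first Painlev\'e equation: topological recursion and direct monodromy problem via exact WKB analysis}, Comm. Math. Phys. 377 (2020), 1047--1098. arXiv:1902.06439.

\bibitem{IS16} K.~Iwaki and A.~Saenz, \emph{Quantum curve and the first Painlev\'e equation}, SIGMA 12 (2016), 011. arXiv:1507.06557.

\bibitem{KO} I.~Kostov and N.~Orantin, \emph{CFT and topological recursion}, JHEP 11 (2010), 056. arXiv:1006.2028.

\bibitem{MS} M.~Manabe and P.~Su{\l}kowski, \emph{Quantum curves and conformal field theory}, Phys. Rev. D 95 (2017). arXiv:1512.05785.

\bibitem{MO} O.~Marchal and N.~Orantin, \emph{Quantization of hyper-elliptic curves from isomonodromic systems and topological recursion}, J. Geom. Phys. 171 (2022). arXiv:1911.07739.

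\end{thebibliography}

\end{document}
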